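# Short proofs of the thresholds for kings and knockout winners in random tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manurangsi and Suksompong determined, with one gap, how much randomness makes every vertex of a tournament a $k$-king or a possible winner of a knockout competition. We give short, self-contained proofs of their theorems. One argument replaces their three theorems for $k\ge5$ and also closes the gap: as they conjectured, every vertex is a $5$-king with high probability whenever $pn\to\infty$. The results on kings use only a degree count, the union bound and Markov's inequality. The construction of winning brackets also uses Hall's theorem.

## 1. Previous work and results

We say that $x$ *beats* $y$ if the tournament has the arc $x\to y$. A vertex is a *$k$-king* if it reaches every vertex by a directed path of length at most $k$. Thus all vertices are $k$-kings exactly when the diameter is at most $k$. When the number of vertices is a power of two, a *bracket* pairs them up, then pairs up the winners, and so on until one winner remains.

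A random tournament $T$ on $n$ vertices is *$p$-random* if its arcs are oriented independently and each orientation of each arc has probability at least $p$, where $p\le 1/2$. The probabilities may differ from arc to arc. This is the *generalized random model* of [5, 9]. A special case is the *Condorcet model* on $\{1,\dots,n\}$, in which each *upset* $j\to i$ with $i<j$ has probability exactly $p$. Logarithms are natural, and *whp* means with probability tending to $1$ as $n\to\infty$.

Saile and Suksompong [9] showed that the threshold for all vertices to be $2$-kings has order $\sqrt{\log n/n}$, and that $pn\to\infty$ suffices for all to be $(n-1)$-kings. Kim, Suksompong and Vassilevska Williams [5] showed that, in the Condorcet model, the threshold for every vertex to win some bracket has order $\log n/n$.

For the remaining cases, the best results I know are those of Manurangsi and Suksompong [7]. The table compares their sufficient conditions with those proved here.

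| Conclusion, whp | Condition in [7] | Condition here |
|---|---|---|
| All vertices are $3$-kings | $p\ge30\log n/n$ | $p\ge7\log n/n$ |
| All are $5$-kings | $p\ge50\log\log n/n$ | $pn\to\infty$ |
| All are $5$-kings (Condorcet model) | $pn\to\infty$ | follows from row 2 |
| All are $6$-kings | $pn\to\infty$ | follows from row 2 |
| Each wins some bracket | $p\ge100\log n/n$ | $p\ge17\log n/n$ |
| At least $0.9n$ are $2$-kings | $p\ge50\log n/n$ | $p\ge22\log n/n$ |
| At least $0.9n$ are $3$-kings | $pn\to\infty$ | $pn\to\infty$ |

They also showed that in the Condorcet model with $p\le0.1\log n/n$, whp some vertex is not a $4$-king and there are at most $\sqrt n\log n$ $2$-kings. The following two theorems imply every theorem of [7].

**Theorem 1.** *Let $T$ be a $p$-random tournament on $n\ge3$ vertices.*

**(a)** *$\Pr[\operatorname{diam}T>3]\le2n^2e^{-p(n-2)/3}$. Hence whp all vertices are $3$-kings if $p\ge7\log n/n$.*

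**(b)** *$\Pr[\operatorname{diam}T>5]=O(e^{-pn/7})$, with an absolute implied constant. Hence whp all vertices are $5$-kings if $pn\to\infty$.*

**(c)** *If $n$ is a power of two and $p\ge17\log n/n$, then whp every vertex wins some bracket, and these brackets can be found in polynomial time.*

**(d)** *Whp at least $0.9n$ vertices are $2$-kings if $p\ge22\log n/n$, and at least $0.9n$ are $3$-kings if $pn\to\infty$.*

**Theorem 2.** *Consider the Condorcet model.*

**(a)** *Fix $0<c<1/2$ and let $p\le c\log n/n$. Whp some vertex is not a $4$-king, at most $\sqrt n$ vertices are $2$-kings, and vertex $n$ wins no bracket.*

**(b)** *If $p=O(1/n)$, then with probability bounded away from zero, vertex $1$ is the only $k$-king for every $k$.*

### What is new

Theorem 1(b) was conjectured in [7] and, to my knowledge, had remained open. The proofs of parts (a)–(c) simplify the earlier ones as follows.

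- Part (a) takes two successive exposures of arcs. It removes the main technical lemma of [7], Lemma 3.2, which analyses two random subsets through binomial sums.
- Part (b) takes two union bounds. It replaces Theorems 3.4, 3.5 and 3.9 of [7], whose proofs use that lemma, an auxiliary majority tournament, a Chernoff bound and multiple dominating sets.
- Part (c) uses greedy doubling and three matchings. The proof in [7] uses three Chernoff estimates, a four-step partition and the superking theorem of Vassilevska Williams [11]. The later extension to seeded brackets [8] builds on the result of [7].

Several ideas are borrowed. Summing failure probabilities over the degree sequence comes from the $6$-king proof in [7]. Krivelevich, Kwan and Sudakov [6] earlier used the same degree count for randomly perturbed tournaments. Random bipartite matchings were used to fix early rounds of a bracket in [8, 10]. The proofs of Theorem 1(d) and Theorem 2 are shortened versions of arguments in [5, 7]. Bohman, Frieze, Krivelevich and Martin [1] found an analogous pattern of diameters $5$ and $3$ when random edges are added to dense graphs.

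## 2. Two observations

Write $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhoods of $v$, and $d^+(v)$ and $d^-(v)$ for their sizes. Put $N^+[v]=N^+(v)\cup\{v\}$. We write $T[U]$ for the subtournament induced on $U$.

**Few vertices have small degree.** Any $s\ge1$ vertices span $\binom s2$ arcs, so one of them has out-degree at least $(s-1)/2$. Hence, for every real $d\ge0$,

$$\text{at most }2d+1\text{ vertices have out-degree at most }d. \tag{1}$$

In particular, for every tournament and every function $f\ge0$,

$$\sum_v f(d^+(v))\le\sum_{d=0}^\infty(2d+1)f(d). \tag{2}$$

Both statements also hold for in-degrees.

Call a vertex $h$ of an $m$-vertex tournament a *hub* if $|N^+[h]|\ge m/3$. **There are at least $m/3$ hubs.** This is trivial for $m\le3$, and otherwise follows from (1) with $d=m/3-1$.

**Unexposed arcs join large sets.** Suppose that we have exposed some arcs of a $p$-random tournament. Let $A$ and $B$ be disjoint sets determined by what we have seen, with no arc between them yet exposed. By independence, conditionally on what we have seen,

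$$\Pr[\text{no arc goes from }A\text{ to }B]\le(1-p)^{|A||B|}\le e^{-p|A||B|}. \tag{3}$$

## 3. Diameter three: proof of Theorem 1(a)

Fix $x\ne y$ and expose the tournament $T'$ on the other $m=n-2$ vertices. Next expose the arcs at $x$. By (3), $x$ beats some hub $h$ of $T'$, except with probability at most $e^{-pm/3}$. By (3) again, some vertex of $N^+_{T'}[h]$ then beats $y$, except with probability at most $e^{-pm/3}$. If both steps succeed, then $\operatorname{dist}(x,y)\le3$. A union bound over the pairs $(x,y)$ finishes the proof. ∎

## 4. Diameter five: proof of Theorem 1(b)

The key is that, by symmetry, we need only treat pairs with $d^+(x)\le d^-(y)$. A target $y$ of in-degree $d$ then has only $2d+1$ starting points to consider, and its failure probability for each is exponentially small in $d$.

Put $q=e^{-pn/7}$. We may assume $q\le1/2$, since otherwise the bound is trivial. As $p\le1/2$, this forces $n>7$. Define the *ball* of $x$ to be
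$$B(x)=\{v:\operatorname{dist}(x,v)\le3\}.$$
Call a set *large* if it has at least $n/7$ vertices. The two steps below are separate, unconditional estimates.

**Step 1. With probability $1-O(q)$, every ball is large.**

Split the vertices into fixed sets $U$ and $U'$, each of size at least $\lfloor n/2\rfloor\ge3n/7$. Expose $T[U]$ and $T[U']$. The set $H$ of hubs of $T[U']$ is large.

Let $x\in U$ have out-degree $d$ in $T[U]$. By (3), the set $N^+_{T[U]}[x]$ sends an arc to some $h\in H$, except with probability at most $q^{d+1}$. When it does, $B(x)$ contains the large set $N^+_{T[U']}[h]$. By (2), the probability of failure for some $x\in U$ is at most
$$\sum_{d\ge0}(2d+1)q^{d+1}=O(q).$$
The same holds with $U$ and $U'$ exchanged.

Now call a pair $(x,y)$ *bad* if $B(x)$ is large, $d^+(x)\le d^-(y)$ and $\operatorname{dist}(x,y)>5$.

**Step 2. With probability $1-O(q)$, there is no bad pair.**

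Fix $y$. Expose the arcs at $y$ and then the tournament $T_y=T[N^+(y)]$. Put $d=d^-(y)$. For each vertex whose out-degree in $T_y$ is at most $d$, form its ball within $T_y$. Call the large balls among these the *candidates*. They are determined by the exposed arcs, and by (1) there are at most $2d+1$ of them.

Suppose that $(x,y)$ is bad. Since $\operatorname{dist}(x,y)>5$, the ball $B(x)$ avoids $\{y\}\cup N^-(y)$ and sends no arc to $N^-(y)$. It therefore lies in $T_y$ and equals the ball of $x$ within $T_y$. The out-degree of $x$ is at most $d$, so $B(x)$ is a candidate that sends no arc to $N^-(y)$. Also $|B(x)|>1$, so $d\ge d^+(x)\ge1$.

The arcs between $N^+(y)$ and $N^-(y)$ are unexposed. By (3), the conditional probability that some pair $(x,y)$ is bad is therefore at most $f(d)$, where
$$f(0)=0,\qquad f(d)=(2d+1)q^d\quad(d\ge1).$$
Take expectations and sum over $y$. Since (2) holds for every outcome of $T$,
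$$\Pr[\text{some pair is bad}]\le\mathbb E\sum_y f(d^-(y))\le\sum_{d\ge1}(2d+1)^2q^d=O(q).$$

**Conclusion.** By the two steps, with probability $1-O(q)$ we have $\operatorname{dist}(x,y)\le5$ whenever $d^+(x)\le d^-(y)$.

Reversing every arc gives another $p$-random tournament. The same statement for that tournament, applied to the pair $(y,x)$, says that $\operatorname{dist}(x,y)\le5$ in $T$ whenever $d^-(y)\le d^+(x)$. Every pair satisfies one of the two inequalities. ∎

## 5. Knockout winners: proof of Theorem 1(c)

Put $m=n/4$ and $\theta=m^2e^{-pm/2}$, so that $\theta\le n^{-1/8}\to0$. Fix a vertex $x$. We construct a bracket won by $x$, with failure probability $O(\theta/m)$. A union bound over the $4m$ choices of $x$ then gives the result.

**Step 1. Make $x$ win a bracket on $m$ vertices.**

Fix a set $U$ of $2m$ vertices containing $x$, and expose $T[U\setminus\{x\}]$. We maintain a set $W\subseteq U$ with a bracket won by $x$, starting from $W=\{x\}$. Perform the following trial at most $m$ times, stopping when $|W|=m$.

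> Take any $|W|$ undiscarded vertices of $U\setminus W$, play any bracket on them, and let $z$ be its winner. Expose the arc between $x$ and $z$. If $x$ beats $z$, join the two brackets, which doubles $W$. Otherwise discard $z$ alone.

Before each trial, $|W|\le m/2$ and fewer than $m$ vertices have been discarded, so enough vertices are available.

No vertex serves as $z$ twice. Each trial therefore succeeds with conditional probability at least $p$, whatever happened before. Comparing with $X\sim\operatorname{Bin}(m,p)$ and using Markov's inequality, the probability of failing to reach $|W|=m$ is at most
$$\Pr[2^X<m]\le m\,\mathbb E\,2^{-X}=m(1-p/2)^m\le\theta/m.$$

**Step 2. Eliminate everyone outside $W$ in two rounds.**

Split the vertices outside $U$ into sets $P$ and $Q$ of size $m$. We seek three perfect matchings, with arcs directed as shown:
$$W\to Q,\qquad P\to U\setminus W,\qquad W\to P.$$
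The first two form round one, whose winners are $W\cup P$. The third forms round two, whose winners are $W$. The bracket from Step 1 then makes $x$ the overall winner.

All three matchings run between $U$ and its complement, where no arc has been exposed. We finish with the standard estimate for random bipartite matchings (see [2, 4]).

Hall's theorem [3] says that a bipartite graph with sides $A,B$ of size $m$ has a perfect matching unless some $A'\subseteq A$ has fewer than $|A'|$ neighbours. So if there is no perfect matching $A\to B$, there are nonempty $A'\subseteq A$ and $B'\subseteq B$ with $|A'|+|B'|=m+1$ and no arc from $A'$ to $B'$.

If the smaller of these sets has size $k$, then $|A'||B'|\ge km/2$, and there are at most $2\binom mk\binom m{k-1}\le2m^{2k-1}$ choices for the pair. By (3), each of the three matchings fails to exist with probability at most
$$\sum_{k\ge1}2m^{2k-1}e^{-pkm/2}=\frac2m\sum_{k\ge1}\theta^k=O(\theta/m).$$

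The construction consists of at most $m$ trials and three bipartite matching computations, so it runs in polynomial time. ∎

## 6. Many kings: proof of Theorem 1(d)

Call $x$ *strong* if $d^+(x)\ge n/21$. By (1), at least $19n/21-1$ vertices are strong. Put $t=e^{-pn/21}$.

Fix $x$, expose the arcs at $x$ and then $T[N^-(x)]$, and suppose that $x$ is strong. Let $y\in N^-(x)$ have in-degree $d$ in $T[N^-(x)]$. Apply (3) with $A=N^+(x)$.

- Taking $B=\{y\}$ shows that $\operatorname{dist}(x,y)>2$ has conditional probability at most $t$.
- Adding those $d$ in-neighbours to $B$ shows that $\operatorname{dist}(x,y)>3$ has conditional probability at most $t^{d+1}$.

So $x$ fails to be a $2$-king with conditional probability at most $nt$, which is $o(1)$ if $p\ge22\log n/n$. By (2), it fails to be a $3$-king with conditional probability at most $\sum_{d\ge0}(2d+1)t^{d+1}$, which is $o(1)$ if $pn\to\infty$.

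In either case, Markov's inequality shows that whp only $o(n)$ strong vertices fail. Since $19/21>0.9$, the result follows. ∎

## 7. Lower bounds: proof of Theorem 2

**(a)** Choose $\gamma$ with $c<\gamma<1/2$ and put $r=\lceil n^\gamma\rceil$. Let $A$ be the first $r$ vertices and $Z$ the last $r$. These sets are disjoint for large $n$.

The events "$i$ beats every $j>i$", for $i\in A$, involve disjoint sets of arcs and so are independent. Each has probability at least $(1-p)^n\ge n^{-c-o(1)}$. Since $\gamma>c$, whp one of them occurs, giving a vertex $a\in A$ with $N^-(a)\subseteq A$. Symmetrically, whp some $z\in Z$ has $N^+(z)\subseteq Z$.

A path from $z$ to $a$ must begin with an arc inside $Z$ and end with an arc inside $A$. If its length is at most $4$, deleting these arcs leaves a path of length at most $2$ from $Z$ to $A$. That path either contains an upset from $Z$ to $A$ or consists of two upsets. The probability that such a path exists is at most $r^2p+r^2np^2=o(1)$. Hence whp $z$ is not a $4$-king.

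Every $2$-king reaches $a$ within two steps, so it lies in $A$ or beats a vertex of $A$. The expected number of vertices of these two kinds is at most $r+rnp=o(\sqrt n)$. By Markov's inequality, whp there are at most $\sqrt n$ of them.

Finally, winning a bracket requires out-degree at least $\log_2n>\log n$. The out-degree of vertex $n$ has mean and variance at most $\frac12\log n$. By Chebyshev's inequality, whp it is less than $\log n$.

**(b)** Vertex $1$ beats everyone with probability $(1-p)^{n-1}$, which is bounded away from zero. In that event no other vertex can reach it. ∎

## References

1. T. Bohman, A. Frieze, M. Krivelevich and R. Martin, Adding random edges to dense graphs, *Random Structures & Algorithms* 24 (2004). arXiv:1605.07237.
2. P. Erdős and A. Rényi, On random matrices, *Publ. Math. Inst. Hungar. Acad. Sci.* 8 (1964).
3. P. Hall, On representatives of subsets, *J. London Math. Soc.* 10 (1935), 26–30.
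4. S. Janson, T. Łuczak and A. Ruciński, *Random Graphs*, Wiley, 2000, Chapter 4.
5. M. P. Kim, W. Suksompong and V. Vassilevska Williams, Who can win a single-elimination tournament?, *SIAM J. Discrete Math.* 31 (2017), 1751–1764.
6. M. Krivelevich, M. Kwan and B. Sudakov, Cycles and matchings in randomly perturbed digraphs and hypergraphs, *Combin. Probab. Comput.* 25 (2016). arXiv:1501.04816.
7. P. Manurangsi and W. Suksompong, Generalized kings and single-elimination winners in random tournaments, *Autonomous Agents and Multi-Agent Systems* 36 (2022). Preliminary version in IJCAI 2021, 328–334. arXiv:2105.00193.
8. P. Manurangsi and W. Suksompong, Fixing knockout tournaments with seeds, IJCAI 2022. arXiv:2204.11171.
9. C. Saile and W. Suksompong, Robust bounds on choosing from large tournaments, *Social Choice and Welfare* 54 (2020), 87–110.
10. I. Stanton and V. Vassilevska Williams, Manipulating stochastically generated single-elimination tournaments for nearly all players, WINE 2011.
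11. V. Vassilevska Williams, Fixing a tournament, AAAI 2010.
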